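\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem,times}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Local estimates and large singular solutions for fractional critical equations: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\begin{center}{\bf Abstract}\end{center}
Du and Yang proved two complementary theorems about isolated singularities of positive solutions to
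$$
(-\Delta)^\sigma u = K(x) u^{\frac{n+2\sigma}{n-2\sigma}}, \qquad n \geq 2, \quad 0<\sigma<1.
$$
In low dimensions $u(x) = O(|x|^{-(n-2\sigma)/2})$, while in high dimensions no growth bound holds for general $K \in C^1$. We give a short proof of each theorem. The estimate follows by integrating the equation against one explicit function. The large solutions come from a monotone iteration in which the nonlinearity is frozen near the centers of a sequence of bubbles. The proofs also cover the remaining values of $n$ and $\sigma$: the estimate holds for all positive $K \in C^1$ exactly when $n \leq 2\sigma+2$.
\end{minipage}
\end{center}

\vskip0.2in

\section{Introduction}

This paper concerns the growth near the origin of positive solutions of
\begin{equation}\label{frac}
(-\Delta)^\sigma u = K(x) u^p \qquad \text{in } B_2 \setminus \{0\} \subset \R^n.
\end{equation}
Here $n \geq 2$, $\sigma \in (0,1)$, the coefficient $K$ is positive and continuous, and throughout
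$$
p = \frac{n+2\sigma}{n-2\sigma}, \qquad \alpha = \frac{n-2\sigma}{2}, \qquad \text{so that} \quad \alpha p = \alpha + 2\sigma = n - \alpha.
$$
The equation prescribes the fractional $Q$-curvature of the metric $u^{2/\alpha}|dx|^2$; see \cite{CG,JLX}. The question is which coefficients $K$ force the scale-invariant bound
\begin{equation}\label{bound}
u(x) \leq C|x|^{-\alpha} \qquad \text{for } 0<|x|<1.
\end{equation}

For $\sigma = 1$, this bound is due to Caffarelli, Gidas and Spruck \cite{CGS} when $K$ is constant. It was extended to sufficiently flat $K$ by Chen and Lin \cite{CL}, Zhang \cite{Zhang}, and Taliaferro and Zhang \cite{TZ}. Jin and Yang \cite{JY} treated higher order equations. For $\sigma \in (0,1)$, constant $K$ was handled by Caffarelli, Jin, Sire and Xiong \cite{CJSX}, and variable $K$ by Du and Yang \cite{DY}. Our purpose is to give simpler proofs of both main theorems of \cite{DY}.

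Those theorems are stated for the Caffarelli--Silvestre extension \cite{CS}. Write $X = (x,t)$ for points of $\overline{\R^{n+1}_+}$, identify $\R^n$ with $\{t=0\}$, and let $\B_R^+ = \{|X|<R,\ t>0\}$. If $O$ is relatively open in $\overline{\R^{n+1}_+}$, we say that $V$ \emph{has Neumann datum $g$ in $O$} when $V \in W^{1,2}_{loc}(t^{1-2\sigma}, O)$ and
$$
\int_{\R^{n+1}_+} t^{1-2\sigma}\, \nabla V \cdot \nabla \Psi = \int_{\R^n} g\, \Psi(\cdot,0) \qquad \text{for all } \Psi \in C_c^\infty(O).
$$
The extended form of \eqref{frac} is
\begin{equation}\label{ext}
\left\{
\begin{aligned}
\operatorname{div}(t^{1-2\sigma}\nabla U) &= 0 && \text{in } \B_2^+, \\
-\lim_{t \to 0^+} t^{1-2\sigma}\partial_t U &= K u^p && \text{on } B_2 \setminus \{0\},
\end{aligned}
\right.
\end{equation}
where $u = U(\cdot,0)$. A weak solution is a function $U$ with Neumann datum $Ku^p$ in $(\B_2^+ \cup B_2) \setminus \{0\}$.

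\begin{definition}
We put $\mathcal C^1(B_2) = C^1(B_2)$. When $0<\alpha<1$, we write $K \in \mathcal C^\alpha(B_2)$ if $|K(x)-K(y)| \leq \omega(|x-y|)|x-y|^\alpha$ in $B_2$ for some continuous $\omega$ with $\omega(0)=0$.
\end{definition}

\begin{theorem}\label{Pri}
Assume $n \leq 2\sigma+2$, that is, $\alpha \leq 1$, and let $K \in \mathcal C^\alpha(B_2)$ be positive. Then the trace $u$ of any positive weak solution of \eqref{ext} satisfies \eqref{bound} for some constant $C$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{DY}, where $\sigma \geq 1/2$ and $n \in \{2,3\}$, and where $\nabla K(0)=0$ is required if $(n,\sigma)=(3,1/2)$.
\end{remark}

The proof in \cite{DY} uses moving spheres, with an auxiliary function built from the Green function of the exterior of a half ball. We use instead the idea of Han, Jiang, Wang, Xiong and Zhang \cite{HJWXZ} for the Yamabe equation on a curved background, which Liao \cite{Liao} adapted to the boundary Yamabe equation. The nonlinear remainder around a bubble is non-negative by convexity and quadratically small on compact sets, and one tests it against the generator of dilations. In those works the test function is modified by solving an exterior problem, and an $L^1$ estimate is proved separately on a fixed ball. Here we first pass to an integral equation on all of $\R^n$. The generator itself is then the test function, and the $L^1$ estimate is the Fredholm alternative. No Kelvin transform, barrier or Green function estimate is needed, and uniform convergence of the blow-up sequence is enough.

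In high dimensions \eqref{bound} can fail. For $\sigma=1$, Leung \cite{Leung} found examples with Lipschitz $K$ for $n \geq 5$, and Taliaferro \cite{Ta} found arbitrarily large solutions with $K \in C^1$ for $n \geq 6$. Du and Yang carried Taliaferro's construction over to higher order equations \cite{DY1} and to \eqref{ext} \cite{DY}. Recently Du, Yang and Yang \cite{DYY} gave a more direct construction for integer $\sigma$, which settles the dimension $n=2\sigma+3$.

\begin{theorem}\label{Lar}
Assume $n>2\sigma+2$, that is, $\alpha>1$. Let $k \in C^1(\R^n)$ satisfy $0<\inf k \leq \sup k<\infty$ and $\nabla k(0)=0$. Given $\varepsilon>0$ and a continuous $\varphi:(0,1) \to (0,\infty)$, one can find a positive $K \in C^1(\R^n)$ with
$$
K(0)=k(0), \qquad \nabla K(0)=0, \qquad K=k \ \text{ outside } B_\varepsilon, \qquad \|K-k\|_{C^1(\R^n)}<\varepsilon,
$$
and a positive function $U$ with Neumann datum $Ku^p$ in $\overline{\R^{n+1}_+} \setminus \{0\}$, where $u=U(\cdot,0)$, such that
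\begin{equation}\label{large}
\limsup_{x \to 0} \frac{u(x)}{\varphi(|x|)} = \infty \qquad \text{and} \qquad u(x)=O(|x|^{2\sigma-n}) \ \text{ as } |x| \to \infty.
\end{equation}
\end{theorem}

\begin{remark}
For $n>2\sigma+3$ this is \cite[Theorem 1.4]{DY}. Together, Theorems \ref{Pri} and \ref{Lar} cover every pair $(n,\sigma)$. For the boundary mean curvature equation ($\sigma=1/2$) with $K \in C^1$, the bound \eqref{bound} holds if $n \leq 3$ and can fail if $n \geq 4$.
\end{remark}

As in \cite{Ta}, our solution is a bounded perturbation of a sum of bubbles. As in \cite{DYY}, the closest earlier construction, we iterate a Riesz potential and use the smallness of the potential of a truncated $(p-1)$-th power of a bubble. The simplification is that we iterate on the solution itself, and cut off the nonlinearity in space instead of in height. Its effects are listed at the start of Section \ref{S4}.

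Section \ref{S2} collects the standard tools. We prove Theorem \ref{Pri} in Section \ref{S3} and Theorem \ref{Lar} in Section \ref{S4}. These two sections are independent, and neither relies on a result from \cite{DY,DYY,HJWXZ,Liao}.

\section{Preliminaries}\label{S2}

Integrals without a domain are taken over $\R^n$. Let $N|X|^{-2\alpha}$ be the fundamental solution of the Neumann problem for $\operatorname{div}(t^{1-2\sigma}\nabla\,\cdot\,)$; see \cite{CS}. Set
$$
\I f(X) = N \int \frac{f(y)}{|X-(y,0)|^{2\alpha}}\,dy \qquad \text{for } X \in \overline{\R^{n+1}_+}.
$$
On $\R^n$ this is a multiple of the Riesz potential of order $2\sigma$. The standard bubble is
$$
w(y) = c_{n,\sigma}(1+|y|^2)^{-\alpha}, \qquad \text{normalized so that} \quad w = \I(w^p) \ \text{ on } \R^n.
$$

\begin{lemma}\label{pot}
\begin{enumerate}[label=(\roman*)]
\item Let $f \geq 0$ be locally bounded in $\R^n \setminus \{0\}$, with $\I f$ finite at some point. Then $\I f$ is continuous and has Neumann datum $f$ in $\overline{\R^{n+1}_+} \setminus \{0\}$.
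\item Let $0<r<r'$, $\beta \in [0,1)$ and $\gamma \in (0,2) \setminus \{1\}$ with $\gamma<\beta+2\sigma$. Then, with $C^0$ read as $L^\infty$,
$$
\|\I g\|_{C^\gamma(B_r)} \leq C(n,\sigma,\beta,\gamma,r,r') \big( \|g\|_{C^\beta(B_{r'})} + \I|g|(0) \big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Split the density with a cut-off function. For the bounded, compactly supported part, (i) is the defining property of the fundamental solution and (ii) is \cite[Propositions 2.8 and 2.9]{Si}. The other part vanishes near the points in question. Its potential is even in $t$ and can be differentiated there under the integral sign, which gives both claims.
\end{proof}

The next two lemmas are needed only in Section \ref{S3}. The first records the local regularity theory and the Liouville theorem of Jin, Li and Xiong, on which the proof in \cite{DY} also rests.

\begin{lemma}[{\cite[Sections 1 and 2]{JLX}}]\label{JLX}
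\begin{enumerate}[label=(\roman*)]
\item A positive weak solution of \eqref{ext} is continuous and positive up to $B_2 \setminus \{0\}$.
\item Let $V \geq 0$ have Neumann datum $aV(\cdot,0)$ in $\B_{2R}^+ \cup B_{2R}$, where $|a| \leq M$. Then the norms of $V$ in $C^\gamma(\overline{\B_R^+})$ and in $W^{1,2}(t^{1-2\sigma},\B_R^+)$ are at most $CV(0)$. Here $C,\gamma>0$ depend only on $n,\sigma,R,M$.
\item If $V \geq 0$, $V \not\equiv 0$, has Neumann datum $V(\cdot,0)^p$ in $\overline{\R^{n+1}_+}$, then $V(y,0)=s^{-\alpha}w((y-\xi)/s)$ for some $\xi \in \R^n$ and $s>0$.
\end{enumerate}
\end{lemma}

For functions on $\R^n$ define
$$
\|\phi\| = \int |\phi|\,w^p, \qquad L\phi = \phi - p\,\I(w^{p-1}\phi).
$$
Since the kernel of $\I$ is symmetric and $\I(w^p)=w$,
\begin{equation}\label{L1}
\|\I g\| \leq \int |g|\,w.
\end{equation}
Put
$$
Z_0 = \frac{|y|^2-1}{|y|^2+1}\,w, \qquad Z_l = \frac{2y_l}{|y|^2+1}\,w \quad (1 \leq l \leq n).
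$$
At $(\xi,s)=(0,1)$, the derivatives of $s^\alpha w(\xi+sy)$ in $s$ and $\xi_l$ are $-\alpha Z_0$ and $-\alpha Z_l$. Differentiating $\int (s^\alpha w(sy))^p\,dy = s^{-\alpha}\int w^p$ therefore gives
\begin{equation}\label{mass}
p \int w^{p-1}Z_0 = \int w^p > 0.
\end{equation}
The following is the non-degeneracy of the bubble \cite{DPS} in the norm $\|\cdot\|$, with the usual proof.

\begin{lemma}\label{lin}
We have $LZ_l=0$ for $0 \leq l \leq n$. If $\|\phi\|<\infty$ and $\int_{B_1}\phi Z_l=0$ for $0 \leq l \leq n$, then $\|\phi\| \leq C(n,\sigma)\|L\phi\|$.
\end{lemma}

\begin{proof}
The map $\pi=(Z_0,\dots,Z_n)/w$ is the inverse stereographic projection into $\Sp^n$. Write $\phi=w\,(\psi \circ \pi)$. Then $\|\phi\|$ is a fixed multiple of $\|\psi\|_{L^1(\Sp^n)}$, and $L$ becomes $1-pA$, where
$$
A\psi(\zeta) = c\int_{\Sp^n} |\zeta-\eta|^{-2\alpha}\psi(\eta)\,d\eta, \qquad A1=1.
$$
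Truncating the kernel shows that $A$ is a norm limit of operators with continuous kernels, so $A$ is compact on $L^1(\Sp^n)$. By the Funk--Hecke formula (see \cite{DPS,FL}), its eigenvalues $a_m$ on spherical harmonics of degree $m$ satisfy
$$
a_0=1, \qquad \frac{a_{m+1}}{a_m} = \frac{m+\alpha}{m+n-\alpha} < 1.
$$
Thus $pa_m=1$ exactly when $m=1$. Pairing with spherical harmonics shows that the kernel of $1-pA$ in $L^1(\Sp^n)$ consists of those of degree one. So $\ker L$ is spanned by $Z_0,\dots,Z_n$.

If the inequality failed, there would be $\phi_j$ satisfying the constraints with $\|\phi_j\|=1$ and $\|L\phi_j\| \to 0$. By compactness, a subsequence would converge to a non-zero combination of the $Z_l$ that is orthogonal to every $Z_l$ in $L^2(B_1)$. This is impossible.
\end{proof}

\section{The local estimate in low dimensions}\label{S3}

A solution violating \eqref{bound} contains bubbles of width $\lambda \to 0$, which sit on a positive background. After rescaling, the background has size at least $c\lambda^\alpha$. We show that the oscillation of $K$ cannot balance it.

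\vskip0.1in
\noindent{\bf Proof of Theorem \ref{Pri}.}

\vskip0.1in
{\it Step 1. We write $u$ as a potential plus a positive remainder.}

Let $2c_0>0$ be the minimum of $U$ on $\{|X|=1\}$. For $0<\rho<\tau \leq 1/8$, let $f_\rho=Ku^p\one_{B_\tau \setminus B_\rho}$. The function $U-\I f_\rho$ is bounded below and has non-negative Neumann datum away from $0$. Apply the weak maximum principle to $U-\I f_\rho+\eta|X|^{-2\alpha}$, which tends to $+\infty$ at $0$, and let $\eta \to 0^+$. This gives
\begin{equation}\label{mp}
U-\I f_\rho \geq 2c_0 - N(8/7)^{2\alpha}\int f_\rho \qquad \text{in } \overline{\B_1^+} \setminus \{0\}.
\end{equation}
At $X=(0,1/4)$ we have $\I f_\rho \geq N(8/3)^{2\alpha}\int f_\rho$, so \eqref{mp} bounds $\int f_\rho$ independently of $\rho$. Hence $Ku^p \in L^1(B_{1/8})$. Now fix $\tau$ small and let $\rho \to 0$ in \eqref{mp} to obtain
$$
H := U-\I f \geq c_0 \quad \text{in } \overline{\B_1^+} \setminus \{0\}, \qquad \text{where } f=Ku^p\one_{B_\tau}.
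$$
By Lemma \ref{pot}(i), $H$ has Neumann datum $0$ in $(\B_\tau^+ \cup B_\tau) \setminus \{0\}$.

By continuity, it suffices to prove \eqref{bound} in $B_\tau$. We put $h=H(\cdot,0)$ in $B_\tau$, and outside $B_\tau$ we redefine $K=0$, $h=0$ and $u=\I f$. Then
\begin{equation}\label{rep}
u=\I(Ku^p)+h \qquad \text{in } \R^n \setminus \{0\}.
\end{equation}
Here $Ku^p \in L^1(\R^n)$ and $0 \leq h \leq u$. Moreover, $u$ is integrable near $0$ and bounded outside every neighborhood of $0$.

\vskip0.1in
{\it Step 2. We blow up.}

For $x \in B_\tau$ and $\lambda>0$, write $u_{x,\lambda}(y)=K(x)^{1/(p-1)}\lambda^\alpha u(x+\lambda y)$. Assume that \eqref{bound} fails. We claim that there are $x_j \to 0$ and $\lambda_j=o(|x_j|)$ such that $\phi_j:=u_{x_j,\lambda_j}-w$ satisfies
\begin{equation}\label{blow}
\phi_j \to 0 \ \text{ locally uniformly}, \qquad \int_{B_1}\phi_jZ_l=0 \quad (0 \leq l \leq n).
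\end{equation}

We start with the standard selection of points, as in \cite{CJSX,DY}. Take $z_j \to 0$ with $|z_j|^\alpha u(z_j) \to \infty$, and let $d_j(x)=|z_j|/2-|x-z_j|$. Let $x_j$ maximize $d_j^\alpha u$ on $\{d_j \geq 0\}$, and put $\lambda_j=u(x_j)^{-1/\alpha}$. Then
$$
\frac{|x_j|}{\lambda_j} \geq \frac{d_j(x_j)}{\lambda_j} \to \infty, \qquad u \leq 2^\alpha u(x_j) \ \text{ in } B_{d_j(x_j)/2}(x_j).
$$
Apply Lemma \ref{JLX}(ii) and (iii) to $K(x_j)^{1/(p-1)}\lambda_j^\alpha U((x_j,0)+\lambda_jY)$. Along a subsequence, $u_{x_j,\lambda_j}$ converges locally uniformly to some $s^{-\alpha}w((y-\xi)/s)$. After replacing $(x_j,\lambda_j)$ by $(x_j+\lambda_j\xi,s\lambda_j)$, the limit is $w$.

Near $(\xi,s)=(0,1)$, the continuous maps
$$
\Phi_j(\xi,s)=\Big(\int_{B_1}\big(u_{x_j+\lambda_j\xi,\,s\lambda_j}-w\big)Z_l\Big)_{0 \leq l \leq n}
$$
now converge uniformly to $\Phi(\xi,s)=\big(\int_{B_1}(s^\alpha w(\xi+sy)-w)Z_l\,dy\big)_l$. We have $\Phi(0,1)=0$, and $D\Phi(0,1)$ is invertible, being $-\alpha$ times the Gram matrix of the $Z_l$ in $L^2(B_1)$. By the Brouwer degree, $\Phi_j$ has a zero $(\xi_j,s_j)$ for large $j$, with $(\xi_j,s_j) \to (0,1)$. Replacing $(x_j,\lambda_j)$ by $(x_j+\lambda_j\xi_j,s_j\lambda_j)$ proves \eqref{blow}.

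\vskip0.1in
{\it Step 3. We linearize around the bubble.}

Set
$$
v_j=u_{x_j,\lambda_j}, \qquad K_j(y)=\frac{K(x_j+\lambda_jy)}{K(x_j)}, \qquad h_j(y)=K(x_j)^{\frac1{p-1}}\lambda_j^\alpha h(x_j+\lambda_jy).
$$
Then \eqref{rep} reads $v_j=\I(K_jv_j^p)+h_j$. Subtracting $w=\I(w^p)$ gives
\begin{equation}\label{eq}
L\phi_j=\I(Q_j+E_j)+h_j,
\end{equation}
where
$$
Q_j=K_j\big(v_j^p-w^p-pw^{p-1}\phi_j\big), \qquad E_j=(K_j-1)\big(w^p+pw^{p-1}\phi_j\big).
$$
By convexity, $Q_j \geq 0$ on all of $\R^n$. By Step 1, the quantities $\|\phi_j\|$, $\|h_j\|$ and $\int Q_jw$ are finite. We measure errors against
$$
e_j:=\lambda_j^\alpha+\|\phi_j\| \in (0,\infty).
$$

Let $b=\nabla K(0)/K(0)$ if $\alpha=1$, and $b=0$ if $\alpha<1$. We claim that
\begin{equation}\label{E}
\int \big|E_j-\lambda_j^\alpha(b \cdot y)w^p\big|\,w=o(e_j).
\end{equation}
By the hypothesis on $K$, the functions $\lambda_j^{-\alpha}(K_j-1)$ converge pointwise to $b \cdot y$ and are bounded in absolute value by $C|y|^\alpha$. Since $w^{p+1}=O(|y|^{-2n})$, dominated convergence handles the term $(K_j-1)w^p$. For the other term, fix a small $r>0$. Where $|x_j+\lambda_jy| \geq r$ we have $|\phi_j| \leq v_j+w \leq C_r\lambda_j^\alpha$. So for large $j$,
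$$
\int |K_j-1|\,|\phi_j|\,w^p \leq C\big(\operatorname{osc}_{B_r}K\big)\|\phi_j\|+C_r\lambda_j^\alpha\int_{|y| \geq r/(2\lambda_j)}w^p.
$$
Dividing by $e_j$ and letting $j \to \infty$ and then $r \to 0$ proves \eqref{E}.

\vskip0.1in
{\it Step 4. We test against $Z_0$ and reach a contradiction.}

Multiply \eqref{eq} by $pw^{p-1}Z_0$ and integrate. Fubini's theorem applies by \eqref{L1}, because $|Z_0| \leq w$. Since $\I(pw^{p-1}Z_0)=Z_0$, the left side contributes zero. Therefore
\begin{equation}\label{test}
\int Q_jZ_0+p\int h_jw^{p-1}Z_0=-\int E_jZ_0=o(e_j),
\end{equation}
where we used \eqref{E} and the oddness of $(b \cdot y)w^pZ_0$.

We bound the two terms on the left from below, using that $Z_0 \geq w/2$ outside $B_2$. In $B_2$, \eqref{blow} gives $Q_j \leq C\phi_j^2=o(1)|\phi_j|$. As $Q_j \geq 0$, it follows that
$$
\int Q_jZ_0 \geq \frac12\int Q_jw-o(e_j).
$$
Next, apply Lemma \ref{JLX}(ii) with $a=0$ to $H((x_j,0)+|x_j|Y)$ in $\B_{1/2}^+$. Since $\lambda_j=o(|x_j|)$, it shows that $h_j/h_j(0) \to 1$ locally uniformly. By \eqref{mass}, we can fix $R \geq 2$ with $\int_{B_R}w^{p-1}Z_0>0$. Using this convergence in $B_R$, and $h_j \geq 0$ outside $B_R$, we find $c>0$ such that
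$$
p\int h_jw^{p-1}Z_0 \geq c\|h_j\| \qquad \text{for large } j.
$$
Thus \eqref{test} yields
$$
\int Q_jw+\|h_j\|=o(e_j).
$$

Since $H \geq c_0$, we deduce that $\lambda_j^\alpha \leq C\|h_j\|=o(e_j)$. Hence $\int|E_j|w=o(e_j)$ by \eqref{E}. Finally, Lemma \ref{lin}, \eqref{eq} and \eqref{L1} give
$$
\|\phi_j\| \leq C\Big(\int Q_jw+\int|E_j|w+\|h_j\|\Big)=o(e_j).
$$
So $e_j=o(e_j)$, which is absurd. \hfill$\square$

\section{Arbitrarily large solutions in high dimensions}\label{S4}

We take bubbles $u_i$ of width $\lambda_i$, centered at points $x_i \to 0$. On a ball of radius $R_i\lambda_i$ around $x_i$ we replace the nonlinearity $ku^p$ by the fixed function $u_i^p$. We solve the resulting equation and then read off $K$. Compared with \cite{Ta,DY1,DY,DYY}, this saves the following work.
\begin{itemize}
\item The correction $u-\sum u_i$ may change sign. So no auxiliary cluster of bubbles is needed to make the error term non-negative.
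\item The set where $K$ may differ from $k$ is prescribed, and $K$ has an explicit formula on it. There is no truncation of values to analyze.
\item The numbers $R_i$ are fixed before the $\lambda_i$. So $\nabla K$ is estimated by scaling alone, and no powers of $\lambda_i$ have to be balanced.
\end{itemize}

\noindent{\bf Proof of Theorem \ref{Lar}.}

\vskip0.1in
{\it Step 1. We choose the bubbles.}

Multiplying $k$, $K$ and $U$ by constants and decreasing $\varepsilon$, we may assume $k(0)=1$ and $\varepsilon<1$. Fix $\chi \in C_c^\infty(B_2)$ with $0 \leq \chi \leq 1$ and $\chi=1$ in $B_1$. Since $\nabla k(0)=0$, for small $\delta<\varepsilon/2$ we have
$$
\|(1-k)\chi(\cdot/\delta)\|_{C^1(\R^n)} \leq C\sup_{B_{2\delta}}|\nabla k|<\varepsilon/2.
$$
Adding this function to $k$, we may assume, as in \cite{Ta}, that $k=1$ in $B_\delta$. All the requirements on $K$ will then hold if $K$ is positive and
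\begin{equation}\label{goal}
K=k+\sum_{i=1}^\infty\kappa_i, \qquad \kappa_i \in C_c^1(B_\delta \setminus \{0\}), \qquad \|\kappa_i\|_{C^1(\R^n)} \leq 2^{-i-1}\varepsilon.
\end{equation}

Fix disjoint balls $D_i=B_{r_i}(x_i) \subset B_\delta \setminus \{0\}$ with $x_i \to 0$. Let $\theta \in (0,1)$ be a constant depending only on $n$, $\sigma$ and $\sup k$, to be fixed in Step 2. Define $R_i$ by $R_i^{-2\sigma}=2^{-i}\theta^{p-1}$, and set
$$
u_i(x)=\lambda_i^{-\alpha}w\Big(\frac{x-x_i}{\lambda_i}\Big), \qquad \chi_i(x)=\chi\Big(\frac{x-x_i}{R_i\lambda_i}\Big).
$$
Since $u_i \leq C\lambda_i^\alpha|x-x_i|^{-2\alpha}$, every sufficiently small $\lambda_i \in (0,1)$ satisfies
\begin{equation}\label{small}
3R_i\lambda_i \leq r_i, \qquad u_i \leq 2^{-i}\theta w \ \text{ outside } D_i, \qquad u_i(x_i) \geq w(0)+i\varphi(|x_i|).
\end{equation}
Step 3 will impose two more upper bounds on $\lambda_i$, which do not involve the other $\lambda_j$. Put $\bar u=\sum u_i$ and $S=\sum u_i^p$. Then $\bar u=\I S$, and $\bar u$ is finite everywhere and locally bounded in $\R^n \setminus \{0\}$.

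\vskip0.1in
{\it Step 2. We solve the frozen equation.}

Let $\mathcal M$ be the set of measurable $u \geq 0$ with $|u-\bar u| \leq \theta w$ on $\R^n$, and define
$$
F(u)=\Big(1-\sum_i\chi_i\Big)ku^p+\sum_i\chi_iu_i^p.
$$
We claim that, for a suitable $\theta$,
\begin{equation}\label{inv}
\I|F(u)-S| \leq \theta w \quad \text{on } \R^n, \qquad \text{for all } u \in \mathcal M.
\end{equation}

Outside $\bigcup D_i$, \eqref{small} gives $u \leq 2\theta w$ and $S \leq (\theta w)^p$. In $D_i$ it gives $|u-u_i| \leq 2\theta w$ and $0 \leq S-u_i^p \leq (\theta w)^p$. Since $k=1$ in $D_i$, we also have
\begin{equation}\label{FD}
F(u)-u_i^p=(1-\chi_i)(u^p-u_i^p) \qquad \text{in } D_i.
\end{equation}
By the mean value theorem and the boundedness of $w$, it follows that
\begin{equation}\label{FS}
|F(u)-S| \leq C\theta^pw^p+C\theta\sum_ig_i, \qquad \text{where } g_i=(1-\chi_i)u_i^{p-1}\one_{D_i}.
\end{equation}
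The function $g_i$ vanishes for $|x-x_i|<R_i\lambda_i$ and is at most $C\lambda_i^{2\sigma}|x-x_i|^{-4\sigma}$. Rescaling by $R_i\lambda_i$, we get
$$
\I g_i \leq CR_i^{-2\sigma}\sup_{z' \in \R^n}\int_{|z|>1}\frac{dz}{|z-z'|^{n-2\sigma}|z|^{4\sigma}} \leq CR_i^{-2\sigma}.
$$
(The supremum is finite because, for $|z-z'|>1$, the integrand is at most $|z|^{-n-2\sigma}+|z-z'|^{-n-2\sigma}$.) As $g_i$ vanishes outside $B_1$, we also have $\I g_i(x) \leq (2/|x|)^{2\alpha}\I g_i(0)$ for $|x| \geq 2$. Hence
$$
\I g_i \leq CR_i^{-2\sigma}w=C2^{-i}\theta^{p-1}w \qquad \text{on } \R^n.
$$
Now \eqref{FS} gives $\I|F(u)-S| \leq C_0\theta^pw$, with $C_0$ depending only on $n$, $\sigma$ and $\sup k$. We fix $\theta$ so that $C_0\theta^{p-1} \leq 1$. This proves \eqref{inv}.

Since $\bar u=\I S$, \eqref{inv} shows that the order-preserving map $u \mapsto \I F(u)$ sends $\mathcal M$ into itself. Its iterates, started from the largest element $\bar u+\theta w$, decrease. By dominated convergence, their limit $u \in \mathcal M$ satisfies $u=\I F(u)$.

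Let $U=\I F(u)$ in $\overline{\R^{n+1}_+}$. It is positive because $F(u) \geq \chi_1u_1^p$. By Lemma \ref{pot}(i), it has Neumann datum $Ku^p$ away from $0$, where
$$
K:=\frac{F(u)}{u^p}=k+\sum_i\kappa_i>0, \qquad \kappa_i:=\chi_i\Big(\frac{u_i^p}{u^p}-1\Big).
$$
By \eqref{small}, $u(x_i) \geq i\varphi(|x_i|)$ for every $i$, and $u \leq 2w$ outside $B_1$. This proves \eqref{large}.

\vskip0.1in
{\it Step 3. We estimate $\kappa_i$ by scaling.}

Fix $i$. In this step $C_i$ denotes constants depending only on $n$, $\sigma$, $\chi$ and $R_i$, and hence on none of the $\lambda_j$. Put $\mu=\lambda_i^\alpha$ and
$$
v(y)=(u-u_i)(x_i+\lambda_iy), \qquad G(y)=\lambda_i^{2\sigma}\big(F(u)-u_i^p\big)(x_i+\lambda_iy).
$$
Then $v=\I G$ and $u(x_i+\lambda_iy)=\mu^{-1}(w+\mu v)(y)$. By \eqref{inv} and \eqref{small},
$$
\I|F(u)-u_i^p| \leq \theta w+\sum_{j \neq i}u_j \leq 2w(0) \qquad \text{in } D_i.
$$
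Therefore $|v| \leq \I|G| \leq 2w(0)$ in $B_{3R_i}$.

We require $\lambda_i$ to be so small that $4\mu w(0) \leq \inf_{B_{3R_i}}w$. Then $\mu|v| \leq w/2$ in $B_{3R_i}$, and in this ball \eqref{FD} becomes
$$
G=\big(1-\chi(y/R_i)\big)\frac{(w+\mu v)^p-w^p}{\mu}=p\big(1-\chi(y/R_i)\big)\,v\int_0^1(w+s\mu v)^{p-1}\,ds.
$$
For $|y| \leq 3R_i$ and $|v| \leq 2w(0)$, the right side is a bounded Lipschitz function of $(y,v)$, uniformly in $\mu$. Thus
$$
\|G\|_{C^\beta(B_r)} \leq C_i\big(1+\|v\|_{C^\beta(B_r)}\big) \qquad \text{for } 0 \leq \beta<1, \quad r \leq 3R_i.
$$
Starting from $\beta=0$, apply this inequality and Lemma \ref{pot}(ii) alternately on shrinking balls. Each round raises the H\"older exponent of $v$ by at least $\sigma$, so after finitely many rounds we obtain $\|v\|_{C^1(B_{2R_i})} \leq C_i$.

It follows that
$$
\kappa_i(x_i+\lambda_iy)=\chi(y/R_i)\Big[\Big(1+\frac{\mu v}{w}\Big)^{-p}-1\Big]
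$$
has $C^1$ norm at most $C_i\mu$ as a function of $y$. Returning to the variable $x$, we conclude that $\kappa_i \in C_c^1(D_i)$ and
$$
\|\kappa_i\|_{C^1(\R^n)} \leq C_i\lambda_i^{\alpha-1}.
$$
Since $\alpha>1$, we may also require in Step 1 that $C_i\lambda_i^{\alpha-1} \leq 2^{-i-1}\varepsilon$. This gives \eqref{goal} and finishes the proof. \hfill$\square$

\begin{remark}
The assumption $\alpha>1$ was used only in the last paragraph. If $\alpha \leq 1$ and $k \equiv 1$, the same argument gives $\|\kappa_i\|_{C^\gamma(\R^n)} \leq C_i\lambda_i^{\alpha-\gamma}$ for any fixed $\gamma \in (0,\alpha)$, and so produces solutions satisfying \eqref{large} with $K \in C^\gamma(\R^n)$. Hence the exponent $\alpha$ in the hypothesis of Theorem \ref{Pri} cannot be lowered.
\end{remark}

\end{document}
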